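\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\dk}{\frac{d^3k}{(2\pi)^3}}
\def\be{\begin{equation}} \def\ee{\end{equation}}

\title{The Volume Law of Entanglement in Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive the leading term of the entanglement entropy of a massless field within a spatial region at all times after inflation. For a sphere of comoving radius $R$ on a lattice of spacing $\epsilon$, we prove that the entropy counts the created particle pairs that are split by the sphere, with an error $O((R/\epsilon)^{2+\eta})$ for every $\eta>0$. The error is uniform in time and has essentially the order of the vacuum area term. For an instantaneous transition to radiation domination at conformal time $\tau=0$ and $H\epsilon\ll1$, the leading term is $\frac23H^3R^2\tau-\frac29H^3\tau^3$ until the sphere enters the horizon, and $\frac49H^3R^3$ afterwards. No volume term is present during inflation. The result holds for general reheating histories and for the R\'enyi entropies. With a weaker error bound it extends to general shapes, and to a universe containing radiation, matter and a cosmological constant. However smoothly inflation ends, the volume term is at least $\frac19(k_sR)^3$, where $k_s$ is the wavenumber of the last mode to exit the horizon.}

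\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{introduction}

Inflation leaves the long-wavelength modes of a light field in strongly squeezed states \cite{Grishchuk}. The field as a whole stays in a pure state, but its restriction to a finite region is mixed. In the Minkowski vacuum the resulting entanglement entropy is proportional to the area of the boundary \cite{Bombelli,srednicki}, and the same behaviour has been found in de Sitter (dS) space \cite{pimentel,Boutivas,dSnum}. It is natural to ask how much entropy a region contains once inflation is over.

Boutivas, Katsinis, Pastras and Tetradis \cite{source} addressed this question for a massless field and an instantaneous transition from dS space to radiation domination (RD). They computed numerically the entropy of spheres with radii up to $25$ lattice spacings, and found that a volume term appears in the RD era. At late times their data are fitted by $S\simeq2.5\,(R/\epsilon)^2+0.13\,(R/\epsilon)^3$ for $H\epsilon=1$, and they suggest that the volume term scales as $H^3R^3$. Khlebnikov and Sheoran \cite{Khlebnikov} had earlier observed a volume law, also numerically, after a transition from dS to flat space. They noticed its similarity to the coarse-grained entropy of the created particles \cite{squeeze1,squeeze2}. Volume terms in other squeezed states were studied in \cite{Katsinis1,Katsinis2}. These works do not determine the exact coefficient of the cosmological volume term or the law by which it builds up.

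A candidate answer comes from the theory of quantum quenches. In the quasiparticle picture of Calabrese and Cardy \cite{CC}, entangled pairs are emitted from every point, and the entropy counts those with exactly one member inside the region. The corresponding formula was derived for the XY chain in \cite{Fagotti}. It has been tested for the harmonic chain \cite{Alba}, for free fermions in higher dimensions \cite{Gibbins,Travaglino} and for fermions in an expanding background \cite{Fulgado}. Casini, Liu and Mezei \cite{CLM} worked out its prediction for a sphere. Cotler, Hertzberg, Mezei and Mueller \cite{Cotler} confirmed this prediction numerically for a free scalar in flat space, and singled out its derivation from the field theory as an open problem. We are not aware of a solution. The Szeg\H{o} theorem for symplectic eigenvalues \cite{Bhatia} concerns a fixed state on a chain, and does not cover times that grow with the size of the region. Cosmology adds a further difficulty, because the occupation numbers diverge as $k^{-4}$ in the infrared (IR).

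In this work we prove the quasiparticle formula in the cosmological problem, together with a bound on its error. For a sphere $A$ of comoving radius $R$ it reads
\be
S=\int\dk\,\big[(1+n_k)\ln(1+n_k)-n_k\ln n_k\big]\,\big|A\setminus(A+2\tau v_k)\big|+O\big((R/\epsilon)^{2+\eta}\big).
\label{intro}
\ee
Here $n_k$ is the number of created particles, $v_k$ is their group velocity, $|\cdot|$ denotes the volume, and $\eta>0$ is arbitrary. The exponent $2$ is that of the vacuum area law. From eq.~(\ref{intro}) we obtain the volume term of \cite{source} and its time dependence in closed form, as well as a lower bound that is independent of the details of reheating.

The derivation has two parts. We first express the entanglement spectrum through the number of negative eigenvalues of a Hermitian matrix. This number is stable under perturbations of small rank, however large their norm, which makes the IR divergence harmless. We then show that the operators in this matrix commute up to terms whose rank grows essentially as the area. For a position cutoff and a momentum cutoff this idea is familiar from the theory of time and frequency limiting \cite{LandauWidom} and from the entropy of Fermi gases \cite{LSS}. The main new estimate concerns the projector onto the region and its image under a long time evolution.

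Section \ref{formalism} defines the model and develops these tools. In section \ref{results} we prove eq.~(\ref{intro}) and evaluate the volume term. Section \ref{conclusions} contains our conclusions.

\section{Formalism}\label{formalism}

\subsection{The discretized theory}\label{model}

We consider a free, massless, minimally coupled field $\phi=f/a(\tau)$ in a spatially flat universe, with $\tau$ the conformal time. We place it on a cubic lattice of comoving spacing $\epsilon$, and set $\epsilon=1$ until subsection \ref{volumesection}. The Hamiltonian is
\be
\hat H=\frac12\sum_{x\in\mathbb Z^3}\left[\pi_x^2+f_x(\omega^2f)_x-u(\tau)f_x^2\right],\qquad u=\frac{a''}{a}.
\ee
Functions of the momentum $k\in[-\pi,\pi]^3$ act as Fourier multipliers and are extended periodically. We allow either the nearest-neighbour or the exact dispersion relation,
\be
\omega^2=4\sum_i\sin^2(k_i/2)\qquad\text{or}\qquad\omega=|k|.
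\ee
In both cases $\omega$ increases with each $|k_i|$ and obeys $2|k|/\pi\le\omega\le|k|$, while $v=\nabla\omega$ obeys $|v|\le1$. Let $\Sigma_0$ consist of the origin and the faces of the Brillouin zone, and let $d(k)=\dist(k,\Sigma_0)$. Then
\be
|\nabla^j\omega|\le C_j|k|^{1-j}\le C_j\,d^{\,1-j}\quad(j\ge1),\qquad\qquad\int_{d\le t}\frac{d^3k}{|v|}\le Ct.
\label{dispersion}
\ee
The second bound holds because $v$ has at most finitely many zeros, all of them linear, and $1/|k|$ is locally integrable on a plane.

The scale factor is positive and continuously differentiable, with $a'>0$ and $u$ of bounded variation. Up to some time $\tau_0\le0$ the background is dS, so that $u=2/(\tau-\tau_*)^2$ with $\tau_*>\tau_0$. The interval $\tau_0<\tau<0$ describes the end of inflation and reheating, and is otherwise arbitrary. The RD era, in which $u=0$, starts at $\tau=0$. The \emph{instantaneous model} of \cite{source} is
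\be
a=(1-H\tau)^{-1}\quad(\tau<0),\qquad\qquad a=1+H\tau\quad(\tau>0).
\label{sudden}
\ee
We also allow departures from RD on time scales comparable to the size $R$ of the region. On the interval $(0,\tau]$ we assume one of the conditions
\be
\text{(I)}\quad\int|u|\le\frac CR,\quad\sup|u|+\operatorname{Var}u\le\frac C{R^2};\qquad\qquad\text{(II)}\quad\int|u|\le\frac{C\ln R}R,
\label{late}
\ee
where Var is the total variation. Condition (I) covers exact RD, and RD joined to a matter era at a time of order $R$. The weaker condition (II) covers a mixture of radiation, matter and a cosmological constant up to the present time, with $R$ of the order of the present Hubble radius. In that case $u\propto a^2(\rho-3p)$ is bounded by $C/[R(1+\tau)]$.

The region $A\subset\mathbb R^3$ lies in a ball of radius $R$. We distinguish two cases by an exponent $\gamma$.
\begin{itemize}
\item $\gamma=2$: $A$ is the ball itself, and $0\le\tau\le R^C$.
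\item $\gamma=5/2$: $0\le\tau\le CR$, and for every $1\le\rho\le R$ the boundary $\partial A$ can be covered by $C(R/\rho)^2$ cubes of side $\rho$. This includes the dilations of any bounded region with a piecewise smooth boundary, connected or not.
\end{itemize}
Throughout, $R$ is large and $C$ denotes constants independent of $R$ and $\tau$. The notation $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

\subsection{The state of the canonical modes}\label{modes}

The state is Gaussian and translation invariant. For $\omega\ge1/R$ its covariance matrix is that of the Bunch-Davies vacuum,
\be
\Gamma(k)=\begin{pmatrix}|f_k|^2&{\rm Re}\,f_k\bar f_k'\\{\rm Re}\,f_k\bar f_k'&|f_k'|^2\end{pmatrix},\qquad
f_k=\frac{e^{-i\omega\tau}}{\sqrt{2\omega}}\left(1-\frac i{\omega(\tau-\tau_*)}\right)\quad\text{for }\tau\le\tau_0,
\label{BD}
\ee
where $f_k''+(\omega^2-u)f_k=0$. The longer modes require an IR regulator. We leave it unspecified, and assume only that at the time considered
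\be
\langle f_x^2\rangle+\langle\pi_x^2\rangle\le R^C.
\label{IR}
\ee
The variances depend logarithmically on an IR cutoff $k_l$. In the model (\ref{sudden}), for example, any $k_l$ between $e^{-R}$ and $1/R$ is allowed.

We define time-dependent Bogoliubov coefficients through
\be
\begin{pmatrix}f_k\\f_k'\end{pmatrix}=L\begin{pmatrix}\alpha(\tau)e^{-i\omega\tau}\\\beta(\tau)e^{i\omega\tau}\end{pmatrix},\qquad
L=\frac1{\sqrt{2\omega}}\begin{pmatrix}1&1\\-i\omega&i\omega\end{pmatrix}.
\ee
Their values at $\tau=0$ are denoted by $\alpha,\beta$, and $n=|\beta|^2=|\alpha|^2-1$. The transfer matrix from $\tau_0$ to $0$ is an entire function of $\omega$, so $\omega^2\alpha$ and $\omega^2\beta$ are entire. In the range of lattice frequencies, $n$ therefore has finitely many intervals of monotonicity and obeys $1+n\le C\omega^{-4}$. For the instantaneous model, $\tau_*=1/H$ and matching at $\tau=0$ gives
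\be
\alpha=1+\frac{iH}\omega-\frac{H^2}{2\omega^2},\qquad\beta=\frac{H^2}{2\omega^2},\qquad n=\frac{H^4}{4\omega^4}.
\label{nsudden}
\ee
In this case all our estimates are uniform for $H$ in a bounded range.

We next show that the evolution after $\tau=0$ is essentially a change of phase. The mode equation is equivalent to
\be
\alpha'(\tau)=\frac{iu}{2\omega}\left[\alpha(\tau)+\beta(\tau)e^{2i\omega\tau}\right],\qquad
\beta'(\tau)=-\frac{iu}{2\omega}\left[\beta(\tau)+\alpha(\tau)e^{-2i\omega\tau}\right].
\ee
Let $\theta=\int_0^\tau u/(2\omega)$ in case (I) and $\theta=0$ in case (II). Let $G$ be the evolution matrix of the pair $(e^{-i\theta}\alpha(\tau),e^{i\theta}\beta(\tau))$, which has unit determinant. Then
\be
\Gamma=\frac12LMM^\dagger L^\dagger,\qquad
M=\begin{pmatrix}e^{-i(\omega\tau-\theta)}&0\\0&e^{i(\omega\tau-\theta)}\end{pmatrix}GB,\qquad
B=\begin{pmatrix}\alpha&\bar\beta\\\beta&\bar\alpha\end{pmatrix}.
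\ee
Let $\Gamma^0$ be the same expression with $G=1$. We have $GB=B(B^{-1}GB)$, where the last factor has unit determinant and differs from $1$ by at most $(4n+2)\|G-1\|$. Hence
\be
\mu^{-1}\Gamma^0\le\Gamma\le\mu\,\Gamma^0\qquad\text{whenever}\qquad\sqrt\mu\ge1+C\omega^{-4}\|G-1\|.
\label{compare}
\ee

In case (I), $G'=\mathcal K'G$, where $\mathcal K$ is the off-diagonal Hermitian matrix with upper entry $\int_0^\tau(iu/2\omega)e^{2i\omega s-2i\theta}ds$. An integration by parts gives $\|\mathcal K\|\le C(\omega R)^{-2}$ for $\omega\ge1/R$. Moreover, $\int\|\mathcal K'\|\le C$, so that $\|G\|\le C$. The identity $G-1=\mathcal KG-\int\mathcal K\mathcal K'G$ then yields $\|G-1\|\le C(\omega R)^{-2}$. In case (II), Gronwall's inequality gives $\|G-1\|\le e^{\omega_1/\omega}-1$ with $\omega_1=C\ln R/R$.

We use these bounds to choose $\mu$ constant on each dyadic interval of $\omega$. In both cases $\mu\le R^C$. Since $\arccosh[(1+t)^2]\le2\sqrt{2t}$, the function $\arccosh\mu$ is at most $C/(R\omega^3)$ in case (I). In case (II) it is at most $C(\omega_1/\omega^5)^{1/2}$ for $\omega\ge\omega_1$, and at most $C\ln R$ otherwise. It follows that
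\be
R^3\int_{\omega\ge1/R}d^3k\,\arccosh\mu\le
\begin{cases}CR^2\ln R,&\text{(I)},\\CR^{5/2}\ln R,&\text{(II)}.\end{cases}
\label{muint}
\ee

\subsection{The entanglement entropy as a counting problem}\label{counting}

Let $P$ be the projector onto the lattice sites in $A$, whose number is $|A|+O(R^2)$. The reduced state has covariance matrix $\Gamma_A=P\Gamma P$. By Williamson's theorem \cite{Williamson}, $\Gamma_A=\mathcal S^T\diag(\nu_j,\nu_j)\mathcal S$, where $\mathcal S$ preserves $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The uncertainty principle requires $\nu_j\ge1/2$. The reduced state is thus a product of thermal oscillator states with occupation numbers $\lambda_j=\nu_j-1/2$. The parameters used in \cite{source} are $\xi_j=\lambda_j/(1+\lambda_j)$.

We study all sums of the form
\be
S_F=\sum_jF(\lambda_j),\qquad F(0)=0,\qquad0\le F'(\lambda)\le\frac C{\sqrt{\lambda(1+\lambda)}},
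\label{admissible}
\ee
with $F$ continuous, and continuously differentiable for $\lambda>0$. They include the entanglement entropy $S$, the R\'enyi entropies of order $q\ge1/2$, and their limit $q\to\infty$. The corresponding functions are
\be
s_1=(1+\lambda)\ln(1+\lambda)-\lambda\ln\lambda,\qquad s_q=\frac{\ln[(1+\lambda)^q-\lambda^q]}{q-1},\qquad s_\infty=\ln(1+\lambda).
\ee
We set $\hat F(\nu)=F(\nu-1/2)$ for $\nu\ge1/2$, and $\hat F=0$ otherwise. The bound on $F'$ is a multiple of the derivative of $\arccosh2\nu$, and $\cosh(x+y)\ge\cosh x\cosh y$ for $x,y\ge0$. Therefore
\be
0\le\hat F(\mu\nu)-\hat F(\nu)\le C\arccosh\mu\qquad(\mu\ge1,\ \nu>0).
\label{continuity}
\ee
The Williamson form and $\nu_j\ge1/2$ give $\Gamma_A^{-1}\le4J^T\Gamma_AJ$. Together with eq.~(\ref{IR}), this implies
\be
R^{-C}\le\Gamma_A\le R^C,\qquad\nu_j\le R^C.
\label{apriori}
\ee

Let $\ind X$ be the number of negative eigenvalues of a Hermitian matrix $X$. The matrix $\Gamma_A+i\nu J$ is congruent to one with eigenvalues $\nu_j\pm\nu$. By Sylvester's law of inertia,
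\be
\#\{j:\nu_j<\nu\}=\ind(\Gamma_A+i\nu J)\qquad(\nu>0).
\label{sylvester}
\ee
Since $iJ=L\diag(1,-1)L^\dagger$, the two bounds in eq.~(\ref{compare}) lead to the multipliers
\be
\mu^{\pm1}\Gamma^0+i\nu J=LhL^\dagger,\qquad h=\begin{pmatrix}h_1&mT\\\bar mT^\dagger&h_2\end{pmatrix},\qquad T=e^{-2i\tau\omega},
\label{symbol}
\ee
with
\be
h_{1}=\mu^{\pm1}\left(n+\tfrac12\right)+\nu,\qquad h_{2}=\mu^{\pm1}\left(n+\tfrac12\right)-\nu,\qquad m=\mu^{\pm1}\alpha\bar\beta e^{2i\theta}.
\label{entries}
\ee
We shall also need the Schur complement
\be
h_3=h_2-\frac{|m|^2}{h_1}=\frac{\mu^{\pm2}/4-\nu^2}{h_1}.
\label{h3}
\ee
The only factor in eq.~(\ref{symbol}) that oscillates rapidly with $k$ is $T$. It will enter through the projector
\be
Q=T^\dagger PT.
\ee

\subsection{Operators of negligible rank}\label{negligible}

We call an operator \emph{moderate} if its norm is at most $R^C$. A moderate operator is \emph{negligible} if, for all $\eta>0$ and $N$, it is the sum of an operator of rank $O(R^{\gamma+\eta})$ and one of norm $O(R^{-N})$. We write $X\approx Y$ if $X-Y$ is negligible. This property is preserved by adjoints, by multiplication with moderate operators, and by sums of $O(\ln R)$ terms with uniform bounds. We denote by $1_X$ the indicator function of a set $X$, and by $\Lambda_\delta$ the set of points within a distance $\delta$ of $\partial A$.

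We use two elementary facts, valid for $1\le\rho\le R^C$.
\begin{enumerate}
\item[(a)] If $|\nabla^jb(k)|\le C_jR^C\rho^j$ for all $j$, and $\dist(X,Y)\ge\rho R^\eta$, then $\|1_X\,b\,1_Y\|=O(R^{-\infty})$.
\item[(b)] If a set of sites $X$ is covered by $N_1$ cubes of side $\rho$, and a set of momenta $K$ by $N_2$ cubes of side $1/\rho$, with $N_1N_2\le R^C$, then $1_X(x)1_K(k)$ is within $O(R^{-\infty})$ of an operator of rank at most $CN_1N_2\ln^3R$.
\end{enumerate}
For (a), integration by parts bounds the kernel of $b$ by $C_jR^C(\rho/|x|)^j$, and we sum this over $|x|\ge\rho R^\eta$. For (b), consider one pair of cubes, with centres $x_0$ and $k_0$. Up to phases that depend on a single variable, the Fourier kernel is $e^{i(k-k_0)\cdot(x-x_0)}$, and its exponent is bounded. Its Taylor polynomial of degree $l=\lceil\ln R\rceil$ has rank $O(l^3)$ and leaves an error $C^l/l!=O(R^{-\infty})$.

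We call a moderate multiplier $b(k)$ \emph{quasilocal} if $[P,b]\approx0$. Such a multiplier also obeys $[Q,b]=T^\dagger[P,b]T\approx0$. Sums, products and complex conjugates of quasilocal multipliers are quasilocal. So are moderate inverses, because $[P,b^{-1}]=-b^{-1}[P,b]b^{-1}$.

Let $\Sigma$ be the union of $\Sigma_0$ and $O(\ln R)$ level sets of $\omega$. We claim that
\be
|\nabla^jb|\le C_jR^C\dist(k,\Sigma)^{-j}\ \text{ for all }j\ge0\qquad\Longrightarrow\qquad b\text{ is quasilocal}.
\label{quasilocal}
\ee
To prove this, we take a Whitney partition of unity \cite{Stein},
\be
1=\chi_*+\sum_{r=1,2,4,\ldots\le R}\chi_r,\qquad|\nabla^j\chi_r|\le C_jr^j.
\label{whitney}
\ee
On the support of $\chi_r$ the distance to $\Sigma$ is comparable to $1/r$, and on that of $\chi_*$ it is $O(1/R)$. By monotonicity, a level set of $\omega$ meets only a bounded number of grid cubes along each diagonal line in an octant. Hence the support of $\chi_r$ is covered by $Cr^2\ln R$ cubes of side $1/r$. The same holds for $\chi_*$ with $r=R$, so (b) gives $P\chi_*\approx0\approx\chi_*P$. For the other terms, (a) gives
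\be
Pb\chi_r(1-P)=P\,1_{\Lambda_{rR^\eta}}\,b\chi_r(1-P)+O(R^{-\infty}).
\ee
The layer $\Lambda_{rR^\eta}$ is covered by $C(R/r)^2R^{3\eta}$ cubes of side $r$. By (b), the right-hand side has rank $O(R^{2+3\eta}\ln^4R)$ up to $O(R^{-\infty})$. The term $(1-P)b\chi_rP$ is treated in the same way, and eq.~(\ref{quasilocal}) follows.

\subsection{The region and its evolved image}\label{commute}

The multiplier $T$ moves wave packets over distances of order $\tau$, and in general it is not quasilocal. Nevertheless, we shall prove that
\be
[P,Q]\approx0.
\label{PQ}
\ee
The idea is to use wave packets that avoid $\partial A$ both before and after the action of $T$. The closer a packet starts to the boundary, the narrower it must be and the more it spreads. The product of its initial and final widths stays fixed, and this product controls the number of packets that fail.

The geometric input is the estimate
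\be
|\Lambda_\delta\cap(\Lambda_{\delta'}-w)|\le CR^\gamma\left(1+\frac{\delta\delta'}{|w|}\right),\qquad1\le\delta\le\delta',\quad\delta\le CR,\quad0<|w|\le2\tau.
\label{layers}
\ee
For a ball and $\delta'<R$, it follows from the volume element $2\pi r_1r_2\,dr_1dr_2/|w|$, where $r_1,r_2$ are the distances from the two centres. For a ball and $\delta'\ge R$, the intersection is empty unless $|w|\le C\delta'$, and its volume is at most $|\Lambda_\delta|\le CR^2\delta$. For a general region we have $|w|\le CR$, so that $|\Lambda_\delta|\le CR^2\delta\le CR^{5/2}(\delta\delta'/|w|)^{1/2}$.

We fix a small $\eta>0$. In the rest of this subsection, $\approx$ allows a rank $O(R^{\gamma+4\eta})$, which suffices because $\eta$ is arbitrary. Let $Z=[P,Q]$. It is enough to show that $ZP\approx0$, since $ZP=-(1-P)QP$ and $Z=ZP-(ZP)^\dagger$. Using the partition (\ref{whitney}) with $\Sigma=\Sigma_0$, we reduce this to
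\be
Z\chi P\approx0\qquad\text{for each }\chi=\chi_r.
\label{ZchiP}
\ee
If $\tau\le r$, then $T\chi$ is quasilocal by eqs.~(\ref{dispersion}) and (\ref{quasilocal}). In this case $Q\chi P=T^\dagger P(T\chi)P\approx\chi P$. As also $P\chi P\approx\chi P$, eq.~(\ref{ZchiP}) holds. From now on $\tau>r$, and we set
\be
\rho_0=\sqrt{\tau r},\qquad\delta_0=\min(\rho_0R^\eta,R).
\ee

\paragraph{Wave packets.}
For $r\le\rho\le C\rho_0$ we split $\chi=\sum_K\varphi_K$, with $|\nabla^j\varphi_K|\le C_j\rho^j$. The supports lie in cubes $K$ of bounded overlap, whose side is a small fixed multiple of $1/\rho$. Let $w_K$ be the lattice vector nearest to the value of $2\tau v$ at the centre of $K$. By eq.~(\ref{dispersion}), the phase $\Phi=w_K\cdot k-2\tau\omega$ obeys on $K$
\be
|\nabla^j\Phi|\le C_j\rho'\rho^{j-1}\le C_j\rho'^{\,j}\quad(j\ge1),\qquad\rho'=\rho+\frac{\tau r}\rho.
\ee
Thus $T\varphi_K$ is the translation by $w_K$ times a multiplier that satisfies (a) at the scale $\rho'$.

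We put $\delta=\rho R^\eta$ and $\delta'=\rho'R^\eta$, so that $\delta\delta'\le C\tau rR^{2\eta}$. Let $X$ be a set of sites outside $\Lambda_\delta$, contained in one cube of a grid of side $\rho$. We call the operator $\varphi_K1_X$ a \emph{packet}. The set $X$ lies on one side of $\partial A$. By (a), $P$ acts on the packet from the left as $0$ or $1$, up to $O(R^{-\infty})$. If $X+w_K$ lies outside $\Lambda_{\delta'}$, the same is true of $Q$, and therefore
\be
Z\varphi_K1_X=O(R^{-\infty}).
\label{good}
\ee
Otherwise we call the packet \emph{exceptional}. The total number of packets is polynomial in $R$, so the errors in eq.~(\ref{good}) can be summed.

\paragraph{Packets that start near the boundary.}
We show that, for any fixed $C_0$,
\be
Z\chi\,1_{\Lambda_{C_0\delta_0}}\approx0.
\label{near}
\ee
We cover the layer by $\Lambda_{rR^\eta}$ and $O(\ln R)$ disjoint shells $\Lambda_{2\delta}\setminus\Lambda_\delta$, with $rR^\eta\le\delta\le C_0\delta_0$. For the first piece, (b) gives $\chi1_{\Lambda_{rR^\eta}}\approx0$, as in the previous subsection. On a shell we use packets with $\rho=\delta R^{-\eta}$.

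If a packet is exceptional, every $x$ in its grid cube and every $k\in K$ satisfy $x\in\Lambda_{C\delta}$ and $x+2\tau v(k)\in\Lambda_{C\delta'}$. These phase-space cells have volume of order one and bounded overlap. By eqs.~(\ref{layers}) and (\ref{dispersion}), the number of exceptional packets is at most
\be
C\int_{d\le C/r}d^3k\,\big|\Lambda_{C\delta}\cap(\Lambda_{C\delta'}-2\tau v)\big|
\le CR^\gamma\int_{d\le C/r}d^3k\left(1+\frac{rR^{2\eta}}{|v|}\right)\le CR^{\gamma+2\eta}.
\ee
The time has dropped out of this bound. By (b), each exceptional packet has rank $O(\ln^3R)$ up to $O(R^{-\infty})$. All other packets obey eq.~(\ref{good}), which proves eq.~(\ref{near}).

\paragraph{The remaining packets.}
If $\delta_0=R$, then $A\subset\Lambda_{\delta_0}$ and the proof is finished. Otherwise we split $\chi1_{A\setminus\Lambda_{\delta_0}}$ into packets with $\rho=\rho_0$, for which $\delta'=2\delta_0$. Let $\mathcal E$ be the sum of the exceptional ones. These end near the boundary, so (a) gives $T\mathcal E=1_{\Lambda_{C\delta_0}}T\mathcal E+O(R^{-\infty})$.

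Let $\tilde\chi$ be a cutoff of the same type as $\chi$, equal to $1$ on its support, and let $\tilde Z=[P,TPT^\dagger]=-TZT^\dagger$. Then
\be
Z\mathcal E=Z\tilde\chi\mathcal E=-T^\dagger\left(\tilde Z\tilde\chi\,1_{\Lambda_{C\delta_0}}\right)T\mathcal E+O(R^{-\infty}).
\ee
The proof of eq.~(\ref{near}) is unchanged if $T$ is replaced by $T^\dagger$ and $\chi$ by $\tilde\chi$. Hence $Z\mathcal E\approx0$. Together with eqs.~(\ref{good}) and (\ref{near}), this establishes eq.~(\ref{ZchiP}), and with it eq.~(\ref{PQ}).

\subsection{The overlap of the two projectors}\label{overlap}

Let $g(w)=|A\cap(A+w)|$. We show that every multiplier with $|b|\le1$ satisfies
\be
\Tr(bPQ)=\int\dk\,b(k)\,g(2\tau v)+O(R^\gamma\ln^2R).
\label{trace}
\ee
Let $t(z)$ and $t_b(z)$ be the kernels of $T$ and $Tb$. The trace equals $\sum_{x,y\in A}t_b(x-y)\overline{t(x-y)}$. The number of pairs with $x-y=z$ is $g(z)+O(R^2)$, and $\sum_z|t_b(z)t(z)|\le1$ by Parseval's identity. The Fourier transform of $g$ on $\mathbb R^3$ is the integrable function $\hat g=|\hat1_A|^2\ge0$. Therefore
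\be
\Tr(bPQ)=\int\dk\,b(k)\int_{\mathbb R^3}\frac{d^3p}{(2\pi)^3}\,\hat g(p)\,e^{2i\tau[\omega(k+p)-\omega(k)]}+O(R^2).
\ee
Replacing the exponent by $2i\tau v\cdot p$ gives the main term of eq.~(\ref{trace}). Let $\Delta(k)$ be the error that this causes in the inner integral.

For a ball, $\hat g$ is radial and bounded by $CR^6(1+R|p|)^{-4}$. At fixed $|p|$ we write
\be
\omega(k+p)-\omega(k)=|v||p|\,y,\qquad y=\cos\vartheta+y_1,
\ee
where $\vartheta$ is the angle between $p$ and $v$. By eq.~(\ref{dispersion}) and $|v|\le1$, both $y_1$ and $\partial_\vartheta y_1$ are bounded by $\kappa=C\min(1,|p|/d)/|v|$. At fixed azimuth we substitute $d\cos\vartheta=dy-dy_1$. This gives
\be
\int_{-1}^1e^{izy}\,d\cos\vartheta=\int_{-1}^1e^{izy}\,dy+O(\kappa),
\ee
uniformly in the real parameter $z=2\tau|v||p|$. Hence
\be
|\Delta(k)|\le\frac C{|v|}\int d^3p\,\hat g(p)\min\left(1,\frac{|p|}d\right)\le\frac C{|v|}\min\left(R^3,\frac{R^2\ln R}d\right).
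\ee
By eq.~(\ref{dispersion}), the integral of this bound over $k$ is $O(R^2\ln^2R)$.

For a general region we have $\tau\le CR$. The two exponentials then differ by at most $C\min(1,\ell^2p^2)$, with $\ell=1+(R/d)^{1/2}+1/d$. This is bounded by a constant times the average of $1-\cos(p\cdot w)$ over $|w|\le\ell$. Hence
\be
|\Delta(k)|\le C\max_{|w|\le\ell}\,[g(0)-g(w)]\le C\min(R^3,R^2\ell).
\ee
The integral over $k$ is $O(R^{5/2})$, which completes the proof of eq.~(\ref{trace}).

\subsection{The number of negative eigenvalues}\label{inertia}

Let $h$ have the form (\ref{symbol}), with $h_1>0$ and $h_2$ real. Assume that the entries of $L^{\pm1}$ are quasilocal, as are $h_1^{\pm1}$, $h_2$, $m$ and the indicator functions of $\{h_2<0\}$ and $\{h_3<0\}$. Let $X$ be a Hermitian matrix on $\ell^2(A\cap\mathbb Z^3)\otimes\mathbb C^2$ with $X\approx PLhL^\dagger P$. We define
\be
I=\int\dk\left[1_{h_2<0}\,V(2\tau v)+1_{h_3<0}\,g(2\tau v)\right],\qquad V(w)=|A|-g(w).
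\label{Idef}
\ee
We show that, if $\zeta$ is any fixed negative power of $R$, then
\be
\ind(X+\zeta)\le I+O(R^{\gamma+\eta}),\qquad\ind(X-\zeta)\ge I-O(R^{\gamma+\eta}).
\label{index}
\ee

Consider the moderate matrices
\be
Y=P(L^\dagger)^{-1}P\begin{pmatrix}1&-h_1^{-1}mT\\0&1\end{pmatrix}P,\qquad
Y'=P\begin{pmatrix}1&h_1^{-1}mT\\0&1\end{pmatrix}PL^\dagger P.
\ee
Commuting the quasilocal factors through $P$, we find $Y'Y\approx P$ and
\be
Y^\dagger XY\approx\diag\Big(h_1P,\ h_2P-\frac{|m|^2}{h_1}PQP\Big)\approx\diag\big(h_1P,\ h_2P(1-Q)+h_3PQ\big).
\label{schur}
\ee
The last step uses eq.~(\ref{PQ}). Let $E_-$ be the Hermitian part of
\be
\diag\Big(0,\ P\big[1_{h_2<0}\,P(1-Q)+1_{h_3<0}\,PQ\big]P\Big),
\ee
and let $E_+=P-E_-$. Modulo negligible terms, $P$, $Q$ and the quasilocal multipliers all commute. Thus $E_\pm^2\approx E_\pm$ and
\be
E_\pm Y^\dagger XYE_\pm\approx\pm\Pi_\pm,\qquad\Pi_\pm\ge0.
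\label{signs}
\ee
Explicitly, the upper blocks of $\Pi_+$ and $\Pi_-$ are $Ph_1P$ and $0$. Their lower blocks are $P(1-Q)h_2^\pm(1-Q)P+PQh_3^\pm QP$, with $h_i^\pm=\max(\pm h_i,0)$.

The matrices $E_\pm$ have bounded norm and dimension $O(R^3)$. A negligible operator of bounded norm and rank $O(R^3)$ has trace $O(R^{\gamma+\eta})$. Equation (\ref{trace}) therefore gives $\Tr E_-=I+O(R^{\gamma+\eta})$. Moreover, all but $O(R^{\gamma+\eta})$ eigenvalues of $E_\pm$ lie within $O(R^{-3})$ of $0$ or $1$. The spectral subspace on which $E_\pm\ge1/2$ thus has dimension $\Tr E_\pm+O(R^{\gamma+\eta})$.

We now choose a large $N$. We intersect this subspace with the kernels of the low-rank parts of the errors in eq.~(\ref{signs}) and in $Y'YE_\pm\approx E_\pm$. This costs $O(R^{\gamma+\eta})$ dimensions. For $y$ in the intersection, $\psi=YE_\pm y$ satisfies
\be
\|Y'\psi\|\ge\tfrac14\|y\|,\qquad\pm\langle\psi,X\psi\rangle\ge-O(R^{-N})\|y\|^2.
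\ee
The first inequality shows that $y\mapsto\psi$ is injective, with $\|y\|\le R^C\|\psi\|$ and $C$ independent of $N$. For large $N$ the second then gives $\pm\langle\psi,(X\pm\zeta)\psi\rangle>0$ for $\psi\ne0$.

Hence $X-\zeta$ is negative on a subspace of dimension at least $I-O(R^{\gamma+\eta})$, and $X+\zeta$ is positive on a subspace of codimension at most $I+O(R^{\gamma+\eta})$. This proves eq.~(\ref{index}).

\section{Analytical results}\label{results}

\subsection{The evolution of the entropy}\label{evolution}

We can now state the main result. Recall that $V(w)=|A\setminus(A+w)|$.

\begin{theorem}
Let the background, the region and the state be as in subsections \ref{model} and \ref{modes}, and let $F$ satisfy eq.~(\ref{admissible}). Under condition {\rm(I)}, for every $\eta>0$,
\be
S_F=\int_{[-\pi,\pi]^3}\dk\,F(n)\,V(2\tau v)+O(R^{\gamma+\eta}),
\label{main}
\ee
uniformly in $\tau$, with $\gamma=2$ for a ball and $\gamma=5/2$ for a general region. Under condition {\rm(II)} the same formula holds with the error $O(R^{5/2+\eta})$. For the instantaneous model the error is also uniform for $H$ in any bounded range.
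\end{theorem}

For the proof, let $1/2\le\nu\le R^C$, with $C$ so large that this range extends beyond all $2\nu_j$ and all values of $\mu(n+1/2)$ for $\omega\ge1/R$. By eq.~(\ref{compare}), $X^-\le\Gamma_A+i\nu J\le X^+$, where
\be
X^\pm=P\left[(\mu^{\pm1}\Gamma^0+i\nu J)1_{\omega\ge1/R}\right]P+P\left[(\Gamma+i\nu J)1_{\omega<1/R}\right]P.
\ee
The kernel of the second term is an integral of $e^{ik\cdot(x-y)}$, with a bounded exponent, against a weight whose total mass is polynomial in $R$ by eq.~(\ref{IR}). The Taylor expansion used for (b) shows that this term is negligible. Thus $X^\pm\approx PLhL^\dagger P$, where $h$ is given by eqs.~(\ref{symbol}) and (\ref{entries}) for $\omega\ge1/R$, and we set $L=h=1$ for $\omega<1/R$.

We check the assumptions of subsection \ref{inertia}. For $\omega\ge1/R$, the $j$-th derivatives of $\omega^{\pm1/2}$, $\alpha$, $\beta$ and $e^{2i\theta}$ with respect to $\omega$ are bounded by $C_jR^C\omega^{-j}$. The function $\mu$ is constant on each of $O(\ln R)$ intervals. Since $n$ is piecewise monotonic, the sets $\{h_2<0\}$ and $\{h_3<0\}$ also consist of $O(\ln R)$ intervals of $\omega$. Finally, $h_1\ge1/2$. By eq.~(\ref{quasilocal}), all the required multipliers are quasilocal, uniformly in $\nu$.

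Because of eq.~(\ref{apriori}), we can choose $\zeta$ with $\zeta\le R^{-2}\Gamma_A$. Then
\be
(1+R^{-2})\Gamma_A+i\nu J\ge X^-+\zeta,\qquad(1-R^{-2})\Gamma_A+i\nu J\le X^+-\zeta.
\ee
We apply eqs.~(\ref{sylvester}) and (\ref{index}), and subtract the result from the number of sites. This gives
\be
\begin{aligned}
\#\{j:(1+R^{-2})\nu_j\ge\nu\}&\ge\mathcal N^-(\nu)-O(R^{\gamma+\eta}),\\
\#\{j:(1-R^{-2})\nu_j\ge\nu\}&\le\mathcal N^+(\nu)+O(R^{\gamma+\eta}),
\end{aligned}
\label{counts}
\ee
where, by eqs.~(\ref{entries}) and (\ref{h3}),
\be
\mathcal N^\pm(\nu)=\int_{\omega\ge1/R}\dk\left[1_{\mu^{\pm1}(n+1/2)\ge\nu}\,V(2\tau v)+1_{\mu^{\pm1}/2\ge\nu}\,g(2\tau v)\right].
\ee

We multiply eq.~(\ref{counts}) by $\hat F'(\nu)\ge0$ and integrate over $\nu$. The errors acquire a factor $\hat F(R^C)=O(\ln R)$, which is absorbed into $\eta$. The left-hand sides become $\sum_j\hat F((1\pm R^{-2})\nu_j)$, and these equal $S_F+O(R^2)$ by eq.~(\ref{continuity}). The functions $\mathcal N^\pm$ give
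\be
\int_{\omega\ge1/R}\dk\left[\hat F\big(\mu^{\pm1}(n+\tfrac12)\big)V(2\tau v)+\hat F\big(\tfrac12\mu^{\pm1}\big)g(2\tau v)\right].
\ee
By eq.~(\ref{continuity}), setting $\mu=1$ changes this by at most a constant times the quantity bounded in eq.~(\ref{muint}). The second term then vanishes. Restoring the range $\omega<1/R$ in the first term costs $O(\ln R)$. This proves the theorem.

\medskip

For a ball, the volume in eq.~(\ref{main}) is $V(2\tau v)=\mathcal V(|v|\tau)$, with
\be
\mathcal V(t)=\begin{cases}2\pi R^2t-\frac{2\pi}3t^3,&t\le R,\\[2pt]\frac{4\pi}3R^3,&t\ge R.\end{cases}
\label{lens}
\ee
This is the profile predicted by the free-streaming model of \cite{CLM}.

The theorem also covers the dS era. In the instantaneous model, the state at a time $\tau<0$ coincides with the state at $\tau=0$ after the replacement $H\to a(\tau)H\le H$. Since $V(0)=0$ and the error is uniform in $H$, the entropy of a ball obeys
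\be
S=O(R^{2+\eta})\qquad\text{for all }\tau\le0,
\ee
whenever eq.~(\ref{IR}) holds. This proves the absence of a volume term noted in \cite{Boutivas,dSnum,source}, for both subhorizon and superhorizon radii. The dependence on the size of the overall system found in \cite{beyond} is part of the remainder.

\subsection{The volume term}\label{volumesection}

We now restore $\epsilon$, and take it small compared with the time scales of the transition. Since $u$ has bounded variation, the integration by parts of subsection \ref{modes}, applied on $(-\infty,0]$, shows that $n\le C\omega^{-4}$ also at large $\omega$. The function $\mathcal V$ is concave and nondecreasing, so $|v|\mathcal V(\tau)\le\mathcal V(|v|\tau)\le\mathcal V(\tau)$. As $\epsilon\to0$ we have $\omega\to|k|$ and $|v|\to1$. Under condition (I), dominated convergence turns eq.~(\ref{main}) into
\be
S_q=\big(\sigma_q+o(1)\big)\,\mathcal V(\tau)+O\big((R/\epsilon)^{2+\eta}\big),\qquad
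\sigma_q=\frac1{2\pi^2}\int_0^\infty dk\,k^2s_q\big(n(k)\big),
\label{continuum}
\ee
for $1\le q\le\infty$. The term $o(1)$ vanishes as $\epsilon\to0$, uniformly in $R$ and $\tau$. The density $\sigma_q$ is finite and is the same for both discretizations.

For the instantaneous model, eq.~(\ref{nsudden}) gives $k^3=H^3(4n)^{-3/4}$. An integration by parts yields
\be
\sigma_1=\frac{H^3}{12\sqrt2\,\pi^2}\int_0^\infty dn\,n^{-3/4}\ln\left(1+\frac1n\right)=\frac{H^3}{3\pi},
\ee
where the integral equals $4\int_0^\infty n^{-3/4}(1+n)^{-1}dn=4\sqrt2\,\pi$. The leading term of the entanglement entropy is therefore
\be
S\simeq\begin{cases}\dfrac23H^3R^2\tau-\dfrac29H^3\tau^3,&0\le\tau\le R,\\[10pt]\dfrac49H^3R^3,&\tau\ge R.\end{cases}
\label{closed}
\ee
The remainder is uniform in $H\epsilon$. Within the range of the theorem, the ratio of the two sides of eq.~(\ref{closed}) thus tends to $1$ in any limit with $H\epsilon\to0$ and $H^3R^2\min(\tau,R)\gg(R/\epsilon)^{2+\eta}$.

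Equation (\ref{closed}) confirms the scaling with $H^3R^3$ suggested in \cite{source} and fixes the coefficient. It also specifies when the volume term appears. A sphere with $R\gg\tau$ still obeys an area law, with a coefficient that grows linearly in $\tau$. The volume law is reached at $\tau=R$. As the comoving Hubble radius is $\tau+1/H$, this is the time of horizon entry for $HR\gg1$.

The coefficient $0.13$ fitted in \cite{source} is not expected to equal $4/9$. It was obtained on a finite radial lattice with $H\epsilon=1$, at radii for which the area and volume terms are comparable. A cutoff of order $H$ also removes a large part of $\sigma_1$. Using $s_1\simeq n(1-\ln n)$, the modes with $k>2H$ alone contribute $(5+6\ln2)/(12\pi)\simeq0.24$ out of $4/9$.

Since $F$ is arbitrary, we also obtain the entanglement spectrum. Approximating a step by smooth functions $F$, and taking $R\to\infty$ at fixed $\tau/R$ and then $\epsilon\to0$, we find
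\be
\frac{\#\{j:\lambda_j>\lambda\}}{\mathcal V(\tau)}\longrightarrow\frac{H^3}{6\pi^2}(4\lambda)^{-3/4}.
\label{spectrum}
\ee
For black-body radiation the corresponding function is proportional to $\ln^3(1+1/\lambda)$, so the spectrum is not thermal at any temperature. The R\'enyi densities show the same difference. They are $\sigma_\infty=H^3/(12\pi)$ and $\sigma_2=2^{3/4}\sigma_\infty$, whereas black-body radiation has $\sigma_2=\frac{15}8\sigma_\infty$.

\subsection{General reheating histories}\label{reheating}

One might suspect that the volume term is caused by the abruptness of the transition. We can exclude this by combining eq.~(\ref{continuum}) with the trace identity of Zakharov and Faddeev \cite{ZF}. With $u$ set to zero for $\tau>0$, it reads
\be
\int_0^\infty dk\,k^2\ln\big(1+n(k)\big)=\frac\pi8\int d\tau\,u^2.
\label{sumrule}
\ee
Ageeva and Stepanov \cite{Ageeva} have applied such identities to cosmology, relating them to vacuum persistence and deriving universal bounds on graviton production. What we add is the consequence for the entanglement entropy. Because $u$ decays only as $\tau^{-2}$ in the past, we first verify that eq.~(\ref{sumrule}) applies.

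The function $\alpha(\omega)$ is analytic away from $\omega=0$, where it has at most a double pole. It tends to $1$ at infinity in the closed upper half-plane, since $u$ is integrable. A zero in the upper half-plane would give a negative eigenvalue of $-\partial_\tau^2+u$. This is impossible, because the operator equals $(\partial_\tau-\mathcal H)^\dagger(\partial_\tau-\mathcal H)$, with $\mathcal H=a'/a$. Poisson's formula therefore gives
\be
\ln|\alpha(iy)|=\frac y\pi\int_0^\infty dk\,\frac{\ln(1+n(k))}{k^2+y^2}.
\label{poisson}
\ee

For $\omega=iy$ we write the mode function as a multiple of $e^{y\tau}\Psi(\tau)$, with $\Psi(-\infty)=1$ and $\Psi(+\infty)=\alpha(iy)$. It obeys $\Psi'=\int_{-\infty}^\tau e^{-2y(\tau-s)}u\Psi\,ds$. For large $y$ this implies $1/2\le\Psi\le2$, and $W=\Psi'/\Psi$ is $O(1/y)$ in $L^1$, $L^2$ and $L^\infty$. The Riccati equation $W'+2yW=u-W^2$ then shows that $2yW\to u$ in $L^2$. Integrating it over $\tau$, we obtain
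\be
\ln\alpha(iy)=\int W=\frac1{2y}\int u-\frac1{8y^3}\int u^2+o(y^{-3}).
\ee
Comparison with the term of order $y^{-3}$ in eq.~(\ref{poisson}) gives eq.~(\ref{sumrule}).

The left-hand side of eq.~(\ref{sumrule}) is $2\pi^2\sigma_\infty$. Let $k_s=\max\mathcal H$ be the wavenumber of the last mode to exit the horizon. We have $u=\mathcal H'+\mathcal H^2$, and $\mathcal H\to0$ for $\tau\to\pm\infty$. Hence
\be
\int u^2=\int\left(\mathcal H'^2+\mathcal H^4\right)\ge2\int\mathcal H^2|\mathcal H'|\ge\frac43k_s^3.
\ee
Since $s_1\ge s_\infty$, we conclude that
\be
\sigma_1\ge\sigma_\infty=\frac1{16\pi}\int_{-\infty}^0d\tau\left(\frac{a''}a\right)^2\ge\frac{k_s^3}{12\pi}.
\label{bound}
\ee
For every history allowed in subsection \ref{model}, the volume term of a sphere with $R\le\tau$ is therefore at least $\frac19(k_sR)^3$. For $S_\infty$ this bound is attained by the instantaneous model. We do not claim that it is optimal for $S$.

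\section{Conclusions}\label{conclusions}

We have shown that the entanglement entropy generated by inflation counts the created pairs that are split by the entangling surface. For a sphere in the RD era, the error of this description has the order of the area term, up to an arbitrarily small power of the radius. For the model of \cite{source}, eq.~(\ref{closed}) gives the growth of the entropy and its final value $\frac49H^3R^3$ in closed form. This coefficient is finite without a cutoff at the scale $k_s$, and it does not depend on the IR regulator. By eq.~(\ref{bound}), a smooth end of inflation cannot remove the volume term.

The result bears on the interpretation of the entropy. Once a region is inside the horizon, its entropy density is exactly the one obtained by discarding the phases of the created pairs, as in \cite{squeeze1,squeeze2} and as anticipated in \cite{Khlebnikov}. No coarse graining is needed, because the partners of the particles have left the region. The entropy is then additive at leading order. In particular, for $\omega=|k|$ and $R\le\tau\le CR$, eq.~(\ref{main}) shows that the mutual information of two disjoint parts of the ball has no volume term. On the other hand, the spectrum (\ref{spectrum}) is not Planckian, so free propagation alone does not produce a thermal state.

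Our analysis is restricted to a free field on a cubic lattice. We have bounded the remainder but have not computed it, and the bound is expressed in lattice units. It remains open to determine the area term, and to control the vacuum-subtracted entropy as $\epsilon\to0$ at fixed $HR$.

\end{document}
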